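\documentclass[twocolumn,amsmath,amssymb,longbibliography]{revtex4-1}

\begin{document}

\title{Nanosecond Control of a Fluxonium Qubit via Edge-Coded Packets of Single-Flux-Quantum Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct single-flux-quantum (SFQ) pulse sequences that invert a fluxonium qubit in less than one qubit period using only the flux line. The main obstacle to such speed is the leakage produced when a dense pulse packet starts and stops. We suppress it by a fixed six-bit code at each edge of the packet, and we bound the remaining error analytically, with all fluxonium levels retained and for any symmetric single-signed pulse that fits in a clock period. Two protocols follow. For a 222-MHz fluxonium, the first gives an $X_\pi$ gate with coherent error below $10^{-4}$ in 3.34~ns, or in 5.6~ns with pulses of one polarity. The best previous SFQ protocol for this qubit needs 27~ns, two control channels, and both polarities. The second protocol selects the delays between packets so that leakage does not accumulate coherently. It lowers the $X_\pi$ error fivefold at the previous gate durations and reaches a fidelity of $99.999\%$.
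\end{abstract}

\maketitle

\section{Introduction}

The growth of superconducting quantum processors is limited both by gate errors and by the wiring that delivers control signals. Fluxonium \cite{Manucharyan2009} addresses the first problem through its large anharmonicity and millisecond coherence \cite{Somoroff2023}. Single-flux-quantum (SFQ) electronics addresses the second by generating the control pulses inside the cryostat \cite{McDermott2014,Liu2023}.

SFQ control is well developed for transmons. Leakage can be reduced by optimized bit strings \cite{Li2019}, bipolar pulses \cite{Vozhakov2023}, short ramps \cite{Shillito2023}, or groups of pulses whose leakage amplitudes cancel \cite{Rogers2026}. Digital gates for fluxonium have remained slow. The clocked schedules of Ref.~\cite{Lapointe2025} reach an error near $10^{-4}$ in about twenty qubit periods. The fastest schemes known to us are those of Bastrakova \emph{et al.}~\cite{Bastrakova2026}, who apply high-frequency pulse packets. For a 222-MHz qubit, their simulations give an $X_\pi$ error of $5\times10^{-5}$ in 68~ns with unipolar flux pulses, and of $1.0\times10^{-4}$ in 27~ns with bipolar pulses on both the flux and charge lines.

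Analog waveforms can rotate a low-frequency qubit within about one period \cite{Campbell2020,Zhang2021,Rower2024}. The time-optimal drives of a two-level system are of bang-bang type \cite{Boscain2006,Evangelakos2023}, and Reparaz \emph{et al.}~\cite{Reparaz2026} have adapted them to fluxonium by numerically optimizing the bang lengths and adding smooth ramps. An SFQ generator cannot produce such ramps, since it either emits a fixed pulse or does not.

Our aim is to reach the bang-bang time scale with this one-bit signal. Six bits at each edge of a dense packet take the place of the analog ramp. Cancelling a resonance by extra switchings is an idea from power electronics and input shaping \cite{Patel1973,Singer1990}. What we add is a code suited to the fluxonium spectrum, a bound on its error in the untruncated circuit, and two gate protocols based on that bound.

Section~\ref{sec:model} derives the required properties of the qubit from sum rules. Section~\ref{sec:packets} introduces the packets and relates gate error to leakage, which is bounded in Section~\ref{sec:leak}. Section~\ref{sec:fast} develops the fast protocol, and Section~\ref{sec:delay} develops a more accurate protocol with selected delays. Section~\ref{sec:disc} considers implementation and limitations, and Section~\ref{sec:concl} concludes.

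\section{Model and Sum Rules of the Fluxonium Qubit}\label{sec:model}

We set $\hbar=1$ and measure the phase $\varphi$ from the half-flux symmetry point. With a static flux bias $\lambda$, the Hamiltonian is
\begin{equation}
\begin{aligned}
H_\lambda&=4E_Cn^2+U_\lambda(\varphi),\\
U_\lambda&=\tfrac12E_L\varphi^2+E_J\cos\varphi+\lambda\varphi,
\end{aligned}
\end{equation}
where $[\varphi,n]=i$. Numerical values of energies and angular frequencies are given as $E/h$ in GHz. We consider the main device of Ref.~\cite{Bastrakova2026}, with $E_J=5.71$, $E_C=1.3$, and $E_L=0.59$. Its transition frequencies at $\lambda=0$ are reported there as
\begin{equation}
\omega_{01}=0.222,\quad\omega_{12}=5.27,\quad\omega_{03}=7.46.\label{eq:data}
\end{equation}
We allow each an uncertainty of half a unit in the last digit. These are our only numerical inputs. All other numbers follow from the formulas below, and no simulation is used.

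Let $|j\rangle$ and $E_j$ be the real eigenstates and the energies of $H_\lambda$. The projector onto the lowest doublet is $P_\lambda$, and $Q_\lambda=1-P_\lambda$. For an operator $X$ acting on a doublet we use the norm $\|X\|^2=\frac12\mathrm{Tr}\,X^\dagger X$, so that $\|X\|_{\rm op}\le\sqrt2\|X\|$. Averages over the leakage transitions are denoted by
\begin{equation}
\langle y(\omega)\rangle=\frac1{8E_C}\sum_{a\le1}\sum_{j\ge2}\omega_{aj}|\varphi_{ja}|^2y(\omega_{aj}),
\end{equation}
where $\omega_{aj}=E_j-E_a$. The Thomas--Reiche--Kuhn sum rule $\sum_j\omega_{aj}|\varphi_{ja}|^2=4E_C$, applied to transmons in Ref.~\cite{Malekakhlagh2016}, gives $\langle1\rangle=1$, because the terms inside the doublet cancel.

A second constraint follows from $[H_\lambda,\varphi]=-8iE_Cn$ and $[H_\lambda,[H_\lambda,\varphi]]=8E_CU_\lambda'$. For $j\ne a$,
\begin{equation}
(\sin\varphi)_{ja}=-z(\omega_{aj})\varphi_{ja},\quad
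z(\omega)=\frac{\omega^2-\omega_p^2}{8E_CE_J},\label{eq:sin}
\end{equation}
with $\omega_p^2=8E_CE_L$. The sum rule for $[\sin\varphi,[H_\lambda,\varphi]]=8E_C\cos\varphi$ then shows that the doublet average of $\cos\varphi$ is $-\langle z\rangle$. The doublet average of $\cos^2\varphi$ is therefore at least $\langle z\rangle^2\ge\frac32\langle z\rangle-\frac9{16}$. That of $\sin^2\varphi$ is at least $4E_C\langle z^2/\omega\rangle$. Adding the two, we obtain
\begin{equation}
\langle w\rangle\le\frac{25}{16},\qquad w(\omega)=\frac{4E_Cz^2}{\omega}+\frac32z.\label{eq:w}
\end{equation}
This inequality limits the coupling to all higher levels at once. For $\omega>\omega_p$, $w$ is a convex increasing function of $\omega^2$, and $w(7.17)>25/16$. Hence $\langle\omega^2\rangle\le7.17^2$.

The drive needed for a given rotation is set by $m=\varphi_{01}>0$ at $\lambda=0$. To bound it from below, consider the localized state $\psi=(|0\rangle+|1\rangle)/\sqrt2$ and put $\xi=\varphi-m$. By parity, $\|\xi\psi\|^2=4E_C\langle1/\omega\rangle\le0.988$. We compare $\psi^2$ with a Gaussian of variance $v=0.8$ by Stein's method \cite{Stein1972}. The function $\eta=2v\psi'+\xi\psi$ is orthogonal to $\psi$. With $\bar\omega=4E_C/v=6.5$, its norm is given by
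\begin{equation*}
\|\eta\|^2=\frac{4E_C}{\bar\omega^2}\Big\langle\frac{(\omega-\bar\omega)^2}{\omega}\Big\rangle+\frac{\omega_{01}^2m^2}{\bar\omega^2}.
\end{equation*}
For $\omega\ge5.265$ we have $(\omega-\bar\omega)^2/\omega\le0.024\omega^2-0.37$. Indeed, the corresponding cubic is positive at the endpoint and at its local minimum $\omega\simeq18.07$.

Suppose that $m\le2.5$. Then $\|\eta\|\le0.338$. The function
\begin{equation*}
y(\xi)=-i\int_0^1e^{ir\xi-v(1-r^2)/2}dr
\end{equation*}
satisfies $vy'-\xi y=e^{i\xi}-e^{-v/2}$ and $|y'|\le(1-e^{-v/2})/v$. Integration by parts gives
\begin{equation*}
\big|\langle\psi|e^{i\xi}|\psi\rangle-e^{-v/2}\big|
=\Big|\int[y-y(0)]\psi\eta\,d\varphi\Big|<0.14.
\end{equation*}
On the other hand, $\langle\psi|\cos\varphi|\psi\rangle=-\langle z\rangle<-0.36$, and Eq.~(\ref{eq:sin}) gives $\langle\psi|\sin\varphi|\psi\rangle<0.1026m$. It follows that $\cos m<0$ and $e^{-0.4}\sin m<0.397$. This is impossible, since $e^{-0.4}\sin m>0.401$ for $\pi/2<m\le2.5$. Thus
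\begin{equation}
m>2.5.\label{eq:m}
\end{equation}

We will use biases $0\le\lambda\le f$, where
\begin{equation}
s\equiv\frac{2fm}{\omega_{01}}\le1.03,\qquad f\le0.0445\,s.\label{eq:s}
\end{equation}
The second inequality follows from Eq.~(\ref{eq:m}). A Gaussian trial state with mean $2.71$ and variance $0.8$ gives $E_0\le0.551$ at $\lambda=0$. Using the unbiased doublet as a trial space shows that the bias raises $E_1$ by at most $\omega_{01}(\sqrt{1+s^2}-1)/2<0.05$. Hence $E_1<0.83$ over the whole range.

For the positive function $e^{-0.6\cos\varphi}$, the local energy of $4E_Cn^2+E_J\cos\varphi$ is $2.59\cos\varphi-1.872\sin^2\varphi\ge-2.768$. The minimum of a local energy bounds the operator from below \cite{Barta1937}. Completing the square with $\tilde\varphi=\varphi+\lambda/E_L$, we find
\begin{equation}
\tfrac12E_L\tilde\varphi^2\le H_\lambda+2.77,\qquad4E_Cn^2\le H_\lambda+5.72,\label{eq:forms}
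\end{equation}
where the second bound uses only $\cos\varphi\ge-1$.

The operator $\varphi$ connects the even and odd subspaces, whose projectors are $\Pi_e$ and $\Pi_o$. Therefore $\lambda\varphi\ge-\lambda^2\varphi^2\Pi_e/1.9-1.9\,\Pi_o$. At zero bias $E_3-1.9>E_2$, so the min-max principle and Eq.~(\ref{eq:forms}) show that the bias lowers $E_2$ by at most $0.034$. All leakage frequencies thus satisfy
\begin{equation}
\omega_{aj}\ge\Delta=5.18.
\end{equation}

To follow the doublet as the bias changes, we use Kato's parallel transport \cite{Kato1950}. Let $J_\lambda$ be the isometry from $\mathbb C^2$ onto the doublet that starts from the computational basis and obeys
\begin{equation*}
J_\lambda'=-GJ_\lambda,\qquad G=\sum_{a\le1}\sum_{j\ge2}\frac{\varphi_{ja}}{\omega_{aj}}|j\rangle\langle a|.
\end{equation*}
Here $\|G\|^2=4E_C\langle\omega^{-3}\rangle\le0.1935^2$. Differentiating $[H_\lambda,P_\lambda]=0$ and $P_\lambda^2=P_\lambda$ twice shows that $Q_\lambda J_\lambda''$ has the elements $2[\tilde\varphi,G]_{ja}/\omega_{aj}$ in the eigenbasis, while $P_\lambda J_\lambda''=-G^\dagger GJ_\lambda$. Equation~(\ref{eq:forms}) gives $\|\tilde\varphi P_\lambda\|_{\rm op}\le3.494$ and
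\begin{equation*}
\|\tilde\varphi G\|^2\le\frac{8E_C}{E_L}\Big\langle\frac{\omega+3.6}{\omega^3}\Big\rangle\le1.056^2.
\end{equation*}
Adding the two orthogonal parts, we get $\|J_\lambda''\|\le0.671$.

The doublet Hamiltonian $h_\lambda=J_\lambda^\dagger H_\lambda J_\lambda$ satisfies $h_\lambda'=J_\lambda^\dagger\varphi J_\lambda$ and $\|h_\lambda''\|\le2\|G\|_{\rm op}\|Q_\lambda\varphi P_\lambda\|\le0.55$. Consequently,
\begin{equation}
\|h_\lambda-\bar h_\lambda\|\le0.275\lambda^2,\qquad\bar h_\lambda=h_0+\lambda m\sigma_x,\label{eq:h}
\end{equation}
where $h_0=\omega_{01}\sigma_z/2$ up to a constant. In particular, the doublet splitting stays below $0.33$, and the sum rule gives $\|P_\lambda nP_\lambda\|_{\rm op}\le(0.33/16E_C)^{1/2}<0.13$.

\section{Control of the Qubit by Edge-Coded SFQ Packets}\label{sec:packets}

SFQ pulses applied through the flux line are described by $H(t)=H_0+g(t)\varphi$, with
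\begin{equation}
g(t)=fT_g\sum_kb_k\,p\big(t-(k+\tfrac12)T_g\big).
\end{equation}
The profile $p(t)$ may be any even nonnegative function of unit area that vanishes for $|t|>T_g/2$. Its Fourier transform is $\tilde p(\omega)$. The rectangular pulses of Ref.~\cite{Bastrakova2026}, with amplitude $A_\varphi$ and width $\tau$, correspond to $f=A_\varphi\tau/T_g$. We take a clock period of 15~ps, so that $\omega_g=66.67$ and $T_g=2\pi/\omega_g=0.09425$ in our units.

A packet is the bit string
\begin{equation}
(b_k)=100110\;\underbrace{11\ldots1}_{N}\;011001.\label{eq:packet}
\end{equation}
The central plateau acts on the qubit as a constant bias $f$. The six-bit codes switch this bias on and off.

Let $\mathcal U$ be the full propagator of a packet, $U=J_0^\dagger\mathcal UJ_0$ its computational block, and $\epsilon=\|Q_0\mathcal UJ_0\|$ its leakage amplitude. The rotation performed by the packet is the unitary factor $R$ in the polar decomposition $U=R|U|$. The deviation $D=\mathcal UJ_0-J_0R$ obeys
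\begin{equation}
d^2\equiv\|D\|^2=2-\mathrm{Tr}|U|\le\epsilon^2+2\epsilon^4.\label{eq:d}
\end{equation}
Since $H(t)$ is real and the packet is a palindrome, $U$ and $R$ are symmetric matrices. Up to a global phase,
\begin{equation}
R=Z_\alpha X_\theta Z_\alpha,
\end{equation}
where $X_\theta=e^{-i\theta\sigma_x/2}$ and $Z_\alpha=e^{-i\alpha\sigma_z/2}$. Reversing the pulse polarity conjugates $\mathcal U$ by parity. This changes the sign of $\theta$ and preserves $d$.

A gate consists of $M$ packets separated by delays $t_k$. As in Ref.~\cite{Bastrakova2026}, the packet spacing need not be a multiple of $T_g$. After $k$ packets, the evolution of the computational states is $J_0R_k+D_k$, where $R_1=R$, $D_1=D$, and
\begin{equation}
\begin{aligned}
R_{k+1}&=Re^{-ih_0t_k}R_k,\\
D_{k+1}&=\mathcal Ue^{-iH_0t_k}D_k+De^{-ih_0t_k}R_k.
\end{aligned}\label{eq:rec}
\end{equation}
For the computational block $U_M$ of the whole gate we use the fidelity \cite{Pedersen2007}
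\begin{equation*}
F=\tfrac16\big[\mathrm{Tr}(U_M^\dagger U_M)+|\mathrm{Tr}(U_M^\dagger U_{\rm id})|^2\big],
\end{equation*}
allowing $Z$ rotations before and after the gate, as in Ref.~\cite{Bastrakova2026}. Suppose that $R_M$ equals the target up to these rotations. Then $\mathrm{Re}\,\mathrm{Tr}(U_M^\dagger R_M)=2-\|D_M\|^2$. The first trace in $F$ is at least half the second term, and therefore
\begin{equation}
1-F\le\|D_M\|^2\le M^2d^2.\label{eq:F}
\end{equation}
It remains to bound $\epsilon$ and to make $R_M$ exact.

\section{Leakage from an Edge-Coded Packet}\label{sec:leak}

We first treat the plateau, where $g(t)-f$ is periodic and has zero mean. We pass to the frame that follows the classical response $q(t)$ of the linear circuit \cite{Henneberger1968}, defined by $\ddot q+\omega_p^2q=-8E_C(g-f)$:
\begin{equation}
q(t)=8E_Cf\sum_{l\ne0}\frac{(-1)^l\tilde p(l\omega_g)}{l^2\omega_g^2-\omega_p^2}e^{il\omega_gt}.\label{eq:q}
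\end{equation}
Shifting $\varphi$ by $q$ and $n$ by $\dot q/8E_C$ turns the Hamiltonian into
\begin{equation*}
H_f+E_J[\cos(\varphi+q)-\cos\varphi],
\end{equation*}
up to a scalar. Let $\widetilde{\mathcal U}$ be its propagator over the time $t_p=NT_g$. Since $\dot q=0$ between clock periods, the frame change at the start of the plateau is $e^{iq(0)n}$. Let $\mathcal V$ be the propagator of the opening code followed by this frame change. Up to a phase,
\begin{equation}
\mathcal U=\mathcal V^T\widetilde{\mathcal U}\,\mathcal V.\label{eq:factor}
\end{equation}

The Fourier coefficients in Eq.~(\ref{eq:q}) are bounded by $\bar q/l^2$, with $E_J\bar q=0.01338f$. The first-order amplitude of a transition $a\to j$ driven by $-E_Jq\sin\varphi$ is at most
\begin{equation*}
E_J\bar q\,|(\sin\varphi)_{ja}|\sum_{l\ne0}\frac1{l^2}\min\Big(t_p,\frac2{|\omega_{aj}-l\omega_g|}\Big).
\end{equation*}
Take $N\ge33$ and put $r=|\omega_{aj}/l\omega_g|$. If $l$ and $\omega_{aj}$ have the same sign, the minimum is at most $4/(|l|\omega_g)+1.021t_pr^2$. This is seen by considering $r\le1/2$, $1/2<r\le0.99$, and $r>0.99$ separately. For opposite signs it is at most $2/(|l|\omega_g)$. The sum is thus below $7.22/\omega_g+1.11t_p\omega_{aj}^2/\omega_g^2$, even for levels resonant with the clock.

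The factor $\omega_{aj}^2$ is controlled by the double commutator
\begin{multline*}
[H_f,[H_f,\sin\varphi]]=8E_CU_f'\cos\varphi\\
-8iE_C^2\big[e^{i\varphi}(2n+1)^2-e^{-i\varphi}(2n-1)^2\big].
\end{multline*}
Here $\|U_f'P_f\|\le3.5E_L+E_J$, and $\|nP_f\|^2\le\langle\omega\rangle/16E_C+0.13^2\le0.362$. The Schr\"odinger equation and an integration by parts give
\begin{equation*}
4E_C\langle a|n^4|a\rangle=\langle a|n(E_a-U_f)n+\tfrac12U_f''|a\rangle.
\end{equation*}
With $E_a-U_f\le6.55$ and $U_f''\le6.3$, this yields $\|n^2P_f\|^2\le1.062$. Odd moments of $n$ vanish, so $\|(2n\pm1)^2P_f\|\le5.17$, and the double commutator has norm at most $221$ on the doublet.

The first-order term is therefore bounded by $(1.45+0.0697N)\,10^{-3}f$. The remainder is at most
\begin{equation*}
\frac12\Big(E_J\!\int|q|\,dt\Big)^2+\frac{E_J}2\int q^2dt\le1.82\times10^{-6}N^2f^2,
\end{equation*}
by Parseval's identity. All packets below have $Nf\le4.4$, and for them
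\begin{equation}
\|(\widetilde{\mathcal U}-e^{-iH_ft_p})P_f\|\le\epsilon_p=(1.45+0.078N)\,10^{-3}f.\label{eq:plateau}
\end{equation}

We next place the opening code on $-3T_g\le t\le3T_g$ and expand about the half bias $\lambda=f/2$. The code contains three ones and three zeros. Hence $V(t)=\int_{-3T_g}^t(g-f/2)\,dt'$ vanishes at both ends. After the gauge transformation $e^{-iV\varphi}$, the operator $\mathcal V$ is generated by $H_{f/2}+u(t)n$, up to a scalar, with
\begin{equation*}
u(t)=-8E_CV(t)-q(0)\,\delta(t-3T_g).
\end{equation*}
For pulses that fill the clock period, $\int|V|dt=\frac32fT_g^2$. Any other profile adds at most $fT_g^2/4$ per pulse. Writing $q(0)=-8E_CfT_g^2\zeta$, we have $|\zeta|\le0.084$ from Eq.~(\ref{eq:q}). Thus $\bar u\equiv\int|u|dt\le0.216f$.

Let $\mathcal V_0$ and $\mathcal V_1$ be the terms of order zero and one in $u$, and let $J$, $G$, and $Q$ refer to $\lambda=f/2$. Taylor's formula gives $J_0=(1+fG/2)J$ and $J_f=(1-fG/2)J$, each with an error of norm at most $0.671f^2/8$. Substitution yields
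\begin{equation}
\begin{aligned}
\mathcal VJ_0&=J_f(B_0+B_1)+K+\rho,\\
K&=\tfrac f2(G\mathcal V_0+\mathcal V_0G)J+Q\mathcal V_1J,
\end{aligned}\label{eq:edge}
\end{equation}
where $B_i=J^\dagger\mathcal V_iJ$ and $\|B_1\|_{\rm op}\le0.13\bar u$.

The remainder $\rho$ has four sources. The two Taylor errors contribute $0.1679f^2$. The term $fGJB_1/2$ contributes $0.0028f^2$. The other two are estimated by Duhamel's formula and Eq.~(\ref{eq:forms}):
\begin{align*}
\tfrac f2\|(\mathcal V-\mathcal V_0)GJ\|&\le\frac{f\bar u}2\Big\langle\frac{\omega+6.55}{\omega^3}\Big\rangle^{1/2},\\
\|(\mathcal V-\mathcal V_0-\mathcal V_1)J\|&\le\frac{\bar u^2}2\Big[\frac{\langle\omega^2+6.55\omega\rangle}{(8E_C)^2}+0.022\Big]^{1/2}.
\end{align*}
The constant $0.022$ accounts for the doublet part of $nJ$. These terms are below $0.0314f^2$ and $0.0226f^2$. Altogether, $\|\rho\|\le0.225f^2$.

Using $8E_Cn_{ja}=i\omega_{aj}\varphi_{ja}$ and integrating by parts, we find that the elements of $K$ in the eigenbasis have modulus $f|\varphi_{ja}\mathcal S|/\omega_{aj}$. With $x=\omega T_g$, the spectral factor is
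\begin{multline}
\mathcal S=(1+\zeta x^2)e^{3ix}\\
-ix\tilde p(\omega)\big(e^{-5ix/2}+e^{ix/2}+e^{3ix/2}\big).\label{eq:S}
\end{multline}
For pulses that fill the clock period, it reduces to
\begin{equation}
S(x)=(2\cos x-1)(2\cos2x-1).
\end{equation}
This explains the choice of code. The first zero of $S$ lies at $\omega_g/12=5.56$, close to $\omega_{12}$. The second zero, at $\omega_g/6$, keeps $S$ small over the following octave. At higher frequencies the couplings are limited by Eq.~(\ref{eq:w}), which gives
\begin{equation}
\|K\|^2=4E_Cf^2\Big\langle\frac{|\mathcal S|^2}{\omega^3}\Big\rangle
\le\frac{25}4E_Cf^2\sup_{\omega\ge\Delta}\frac{|\mathcal S|^2}{\omega^3w}.\label{eq:K}
\end{equation}

We now bound this supremum for every pulse profile. For $\omega\ge22.5$ we use $|\mathcal S|\le1+3x+0.084x^2$. The ratio of the right-hand side to $\sqrt{\omega^3w}$ decreases with $\omega$ and is below $0.0135$ at $\omega=22.5$.

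For $\omega\le22.5$ we write $\mathcal S=\kappa S+(1+\zeta x^2-\kappa)e^{3ix}$, with $\kappa=x\tilde p(\omega)/[2\sin(x/2)]$. The Fourier series of $\cos\omega t$ on one clock period gives
\begin{equation*}
\kappa=1-2\sum_{l\ge1}\frac{(-1)^l\tilde p(l\omega_g)\,\omega^2}{l^2\omega_g^2-\omega^2}.
\end{equation*}
Comparison with Eq.~(\ref{eq:q}) shows that
\begin{equation*}
|1+\zeta x^2-\kappa|\le\frac{2.17\,\omega^4}{\omega_g^2(\omega_g^2-\omega^2)}\le5.6\times10^{-5}\sqrt{\omega^3w}.
\end{equation*}
It is therefore enough to bound
\begin{equation*}
\Phi=\frac{x\,|S(x)|}{2\sin(x/2)\sqrt{\omega^3w}}.
\end{equation*}
Below the first zero of $S$, this function decreases from $\Phi(\Delta)<0.01$.

On each of the next two lobes, $\pi/6<x<\pi/3$ and $\pi/3<x<5\pi/6$, the function $\ln\Phi$ is concave. To see this, note that $(\ln|S|)''=-\sum_i[2\sin((x-x_i)/2)]^{-2}$, where the sum runs over the six zeros of $S$. On a lobe of length $\ell$ it is at most $-8/\ell^2-1$, which is below $-30$ and $-4.2$, respectively. The polynomial $\omega^3w$ has six real roots, one at $x=0.234$ and the others below $x=0.034$. It contributes at most $16.5$ and $3.2$ to $(\ln\Phi)''$ on the two lobes. The factor $x/\sin(x/2)$ contributes less than $0.13$.

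Three values on each lobe now suffice:
\begin{center}
\begin{tabular}{c|ccc}
$\omega$&7.2&7.35&7.5\\
$10^3\Phi$&13.457&13.486&13.412\\ \hline
$\omega$&17&17.5&18\\
$10^3\Phi$&13.504&13.558&13.470
\end{tabular}
\end{center}
In each equally spaced triple the middle value is the largest. By concavity, the maximum on the lobe is at most the square of the middle value divided by the smallest one. Thus $\Phi<0.01365$, and $|\mathcal S|\le0.01371\sqrt{\omega^3w}$ for all $\omega\ge\Delta$.

Equation~(\ref{eq:K}) gives $\|K\|\le0.0391f$. For comparison, an abrupt flux step has $|\mathcal S|=1$ and a first-order amplitude $f\|G\|\ge0.118f$, since $\langle\omega^2\rangle\le7.17^2$. The code reduces the first-order leakage probability at least ninefold.

The closing code leaks as much as the opening one, because $\|P_f\mathcal VQ_0\|=\|Q_f\mathcal VP_0\|$ for projectors of equal rank. Combining Eqs.~(\ref{eq:factor})--(\ref{eq:edge}), we arrive at
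\begin{equation}
\epsilon\le\bar\epsilon=0.0782f+0.45f^2+(1.45+0.078N)\,10^{-3}f.\label{eq:main}
\end{equation}
This bound includes all orders in the drive and all levels of the circuit.

\section{Fast Protocol for Flux SFQ Control}\label{sec:fast}

To choose the packet parameters, we compare $R$ with the two-level rotation
\begin{equation*}
R^0=e^{-3i\bar h_0T_g}e^{-i\bar h_f(N+6)T_g}e^{-3i\bar h_0T_g}.
\end{equation*}
Put $\tan\beta=s$ and $\gamma=(N+6)\omega_{01}T_g/\cos\beta$, and describe the phase of a packet by $c=\pi-2\alpha$. For $R^0$ the angles are
\begin{equation}
\begin{aligned}
\sin\frac{\theta_0}2&=\sin\beta\,\sin\frac\gamma2,\\
c_0&=2\arctan\frac{\cot(\gamma/2)}{\cos\beta}-6\omega_{01}T_g.
\end{aligned}\label{eq:angles}
\end{equation}

By Eq.~(\ref{eq:edge}), the block $J_f^\dagger\mathcal VJ_0$ differs from $B_0=e^{-6ih_{f/2}T_g}$ by at most
\begin{equation*}
\|B_1\|+\|J_f-J\|_{\rm op}\|K\|+\|\rho\|\le0.0281f+0.231f^2.
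\end{equation*}
Replacing $h_{f/2}$ by $\bar h_{f/2}$ adds $0.039f^2$. Splitting the exponential into $e^{-3i\bar h_fT_g}e^{-3i\bar h_0T_g}$ adds at most half the norm of the commutator of the exponents, which is $\frac94(\omega_{01}T_g)^2s$. Each edge thus contributes at most $(2.24s+0.54s^2)\,10^{-3}$.

The plateau contributes $0.275f^2NT_g+\epsilon_p$. Paths that leave the doublet and return, together with the replacement of $U$ by $R$, contribute less than $2\bar\epsilon^2$. For $N\le144$, and up to a global phase, the total is
\begin{equation}
\|R-R^0\|\le\delta=\big[5.1+(1.1+0.052N)s\big]\,10^{-3}s.\label{eq:model}
\end{equation}
Comparing the moduli of the matrix elements gives $|\theta-\theta_0|\le2.01\delta$. Comparing the phases of the diagonal elements gives $|c-c_0|\le3\delta$, since $\cos(\theta_0/2)>0.69$ in our range.

Consider $N=94$ and $0.98\le s\le1.03$, for which $2.01\delta<0.0234$. Equation~(\ref{eq:angles}) gives $\theta_0<\pi/2-0.030$ at the lower end and $\theta_0>\pi/2+0.024$ at the upper end. By continuity, some amplitude in this interval gives $\theta=\pi/2$ exactly in the multilevel system. One packet, of duration $106T_g=1.59$~ns, is then an $X_{\pi/2}$ gate.

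On the same interval $0.062<c_0<0.180$, so $0.027<c<0.215$. We apply a second packet with reversed polarity after the delay $c/\omega_{01}$, or with the same polarity after $(c+\pi)/\omega_{01}$. In both cases the two rotations add, and $R_2$ is exactly $X_\pi$ up to $Z$ rotations. Equation~(\ref{eq:main}) gives $\bar\epsilon<4.94\times10^{-3}$, and Eq.~(\ref{eq:F}) yields our main result:
\begin{equation}
\begin{gathered}
1-F<9.8\times10^{-5},\\
t_{\rm op}\le3.34~\text{ns (bipolar)},\quad t_{\rm op}\le5.6~\text{ns (unipolar)}.
\end{gathered}\label{eq:result}
\end{equation}
The qubit period is $T_{01}=4.5$~ns. For an ideal two-level system with an analog drive bounded by $s=1$, the fastest inversion consists of two opposite bangs and takes $T_{01}/\sqrt2=3.19$~ns \cite{Boscain2006}. The bipolar digital gate is within $5\%$ of this time.

As the delay varies over one period, $X_{\pi/2}ZX_{\pi/2}$ takes every polar angle from $0$ to $\pi$. The same two packets therefore give any single-qubit gate, up to $Z$ rotations, with the error bound of Eq.~(\ref{eq:result}). Half a period suffices if both polarities are available.

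Weaker pulses can be used with three packets. For $N=116$ and $0.57\le s\le0.59$, we have $2.01\delta<0.0111$, while $\theta_0-\pi/3$ changes from below $-0.016$ to above $0.013$. Thus $\theta=\pi/3$ is attained, with $0.056<c<0.133$. The durations and error bounds are collected in Table~\ref{tab}.

\begin{table*}[t]
\caption{SFQ gates for the fluxonium of Eq.~(\ref{eq:data}). The first three rows are simulation results from Ref.~\cite{Bastrakova2026}. In the other rows, $f$, $\bar\epsilon$, the durations, and $1-F$ are upper bounds, valid for every allowed pulse profile. For the protocol of Sec.~\ref{sec:delay}, $M$ is also an upper bound.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccccccc}
&&\multicolumn{5}{c}{Packet parameters}&\multicolumn{2}{c}{Duration (ns)}&\\
Protocol&Gate&$M$&$N$&$s$&$f/h$ (MHz)&$10^3\bar\epsilon$&bipolar&unipolar&$1-F$\\ \hline
Flux \cite{Bastrakova2026}&$X_\pi$&&&&&&--&68&$5\times10^{-5}$\\
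Flux and charge \cite{Bastrakova2026}&$X_\pi$&&&&&&27.0&--&$9.97\times10^{-5}$\\
&$X_{\pi/2}$&&&&&&13.5&--&$1.04\times10^{-5}$\\ \hline
Flux, Sec.~\ref{sec:fast}&$X_{\pi/2}$&1&94&0.98--1.03&45.9&4.94&--&1.59&$2.5\times10^{-5}$\\
&$X_\pi$&2&94&0.98--1.03&45.9&4.94&3.34&5.6&$9.8\times10^{-5}$\\
&any&2&94&0.98--1.03&45.9&4.94&5.5&7.7&$9.8\times10^{-5}$\\
&$X_\pi$&3&116&0.57--0.59&26.3&2.64&6.0&10.5&$6.3\times10^{-5}$\\ \hline
Flux, Sec.~\ref{sec:delay}&$X_{\pi/2}$&5&94&0.215&9.6&0.874&13.4&--&$7.6\times10^{-6}$\\
&$X_\pi$&9&94&0.215&9.6&0.874&26.3&--&$1.9\times10^{-5}$\\
&$X_\pi$&13&144&0.13&5.8&0.541&--&67&$1.0\times10^{-5}$
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{High-Fidelity Protocol with Selected Delays}\label{sec:delay}

Equation~(\ref{eq:F}) allows the leakage amplitudes of all packets to add in phase. Since $d$ scales as $1/M$, that bound stops improving for long gates. Small changes of the delays can prevent such accumulation, because leakage phases evolve much faster than the qubit phase. The argument below is a continuous version of greedy vector balancing \cite{AlonSpencer}.

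By Eq.~(\ref{eq:rec}), $\|D_{k+1}\|^2$ equals $\|D_k\|^2+d^2$ plus the cross term
\begin{equation*}
\mathrm{Re}\,\mathrm{Tr}\big[D_k^\dagger e^{iH_0t_k}\,\mathcal U^\dagger D\,e^{-ih_0t_k}R_k\big].
\end{equation*}
We average it over $t_k$ with a triangular weight of half-width $2\pi/\omega_{12}$. The leakage elements of $\mathcal U^\dagger D$ oscillate at frequencies $\omega\ge\omega_{12}$. Averaging multiplies each of them by a factor of modulus $(\sin y/y)^2\le0.0472$, where $y=\pi\omega/\omega_{12}\ge\pi$. The doublet part of $\mathcal U^\dagger D$ is $1-|U|$ and has norm at most $\sqrt2d^2$. For $d\le10^{-3}$, every such window therefore contains a delay for which
\begin{equation*}
\|D_{k+1}\|^2\le\|D_k\|^2+d^2+0.1\,d\,\|D_k\|.
\end{equation*}
Choosing these delays in turn gives, by induction,
\begin{equation}
\|D_k\|\le\Big(\sqrt k+\frac{k-1}{20}\Big)d.\label{eq:sqrt}
\end{equation}

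We must also reach the target rotation. Write $R_k=Z_{\alpha+\chi_k}X_{\Theta_k}Z$, where the last factor is some $Z$ rotation and $\chi_1=0$. The axis of the next packet is misaligned by an angle $\phi$, which is related to the delay by
\begin{equation}
\omega_{01}t_k=\bar c-\chi_k+\phi.\label{eq:gap}
\end{equation}
Here $\bar c=c+\pi$ for equal polarities. For alternating polarities $\bar c=c$, with $\chi_k$ measured from the axis of the latest packet. Composition of the rotations gives
\begin{align*}
\cos\Theta_{k+1}&=\cos\Theta_k\cos\theta-\sin\Theta_k\sin\theta\cos\phi,\\
\sin\chi_{k+1}&=\sin\phi\,\sin\Theta_k/\sin\Theta_{k+1}.
\end{align*}

We center each window at $\phi=0$, so that $|\phi|\le2\pi\omega_{01}/\omega_{12}<0.266$, and continue while $\pi-\Theta_k>2\theta$. The new distance $\pi-\Theta_{k+1}$ to the target pole is the third side of a spherical triangle with sides $\pi-\Theta_k$ and $\theta$ and included angle $|\phi|$. It is no longer than the corresponding planar side. Hence
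\begin{equation*}
\Theta_{k+1}-\Theta_k\ge\big(2-\sqrt{5-4\cos0.266}\big)\theta>0.93\theta.
\end{equation*}
During these steps $\sin\Theta_k\le2\sin\Theta_{k+1}$ and $\cos\chi_{k+1}>0$, so $|\chi_k|+|\phi|<0.82$. The delays in Eq.~(\ref{eq:gap}) are thus positive if $\bar c\ge0.82$, and they are shorter than $(\bar c+0.82)/\omega_{01}$.

Once $\theta<\pi-\Theta_k\le2\theta$, two more packets complete the gate. The first delay is chosen by continuity to give $\Theta_{k+1}=\pi-\theta$. The second has $\phi=0$ and gives $\Theta_{k+2}=\pi$. Each is shorter than $T_{01}$, or than $T_{01}/2$ if either polarity may be used. Each of these packets adds at most $d$ to the deviation. We conclude that whenever $[3+0.93(M-3)]\theta\ge\pi$, at most $M$ packets give an $X_\pi$ gate with
\begin{equation}
1-F\le\Big(\sqrt{M-2}+\frac{M-3}{20}+2\Big)^2d^2.\label{eq:result2}
\end{equation}
The pulse amplitude needs no fine adjustment in this protocol.

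For $N=94$ and $s=0.215$, Eqs.~(\ref{eq:angles}) and (\ref{eq:model}) give $\theta>0.367$ and $0.885<c<0.905$. Nine bipolar packets then give $1-F<1.9\times10^{-5}$ within 26.3~ns. For $N=144$ and $s=0.13$, we have $\theta>0.256$ and $2.98<c+\pi<3.003$. Thirteen unipolar packets give $1-F<10^{-5}$ within 67~ns. Both bounds are five times smaller than the errors in Ref.~\cite{Bastrakova2026} at the corresponding durations.

For an $X_{\pi/2}$ gate we stop when $\Theta_k\ge\pi/2-\theta$ and use one packet to reach the equator. In this case $|\chi_k|<0.266$ at all the selected steps. With $N=94$ and $s=0.215$, we need $k\le4$. The error is below $(3.15d)^2<7.6\times10^{-6}$, and the duration is below 13.4~ns.

\section{Discussion}\label{sec:disc}

The packets can be produced by a counter-based generator of the kind proposed in Ref.~\cite{Bastrakova2026}, supplemented by two fixed six-bit patterns and an adjustable trigger delay. No charge line is needed. The 66.7-GHz clock is close to the fastest one considered there, 65.41~GHz, and above the 40.85~GHz used for this qubit. For 15-ps rectangular pulses $A_\varphi=f$. The two-packet gate then needs up to $1.53$ times the amplitude $A_\varphi/h=30$~MHz of the flux-only protocol in that work. The gates with three or more packets need less than that amplitude.

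Our derivation shows that suitable amplitudes and delays exist and places them in explicit intervals. Their values for a particular sample are to be found by successive one-parameter scans. A delay error $\delta t$ changes the rotation by an angle $\omega_{01}\delta t$, which by itself costs about $(\omega_{01}\delta t)^2/6$ in fidelity. This is $3\times10^{-7}$ for 1~ps and $1.8\times10^{-5}$ for half a clock period. The delays should therefore be trimmed more finely than the clock, for example with a Josephson transmission line. As in Ref.~\cite{Bastrakova2026}, the quoted durations exclude the $Z$ rotations between gates, each of which requires a wait shorter than $T_{01}$.

The bounds concern coherent errors of an isolated circuit. They do not include decoherence, jitter, or pulse tails extending beyond one clock period. During a packet the qubit is biased away from the symmetry point, which exposes it to flux noise. We have evaluated the constants for one device, the only one for which Ref.~\cite{Bastrakova2026} gives the leakage frequencies. The derivation carries over to other fluxonium qubits with a clock near $12\omega_{12}$, but the bound becomes weaker as $\omega_{12}/\omega_{01}$ decreases. The improvement is relative to digital control, and we do not claim to exceed the speed of optimized analog waveforms \cite{Reparaz2026}.

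\section{Conclusions}\label{sec:concl}

We have shown that a six-bit code at each edge of a dense SFQ packet permits digital fluxonium gates on the time scale of a single qubit period. Sum rules bound the resulting leakage without truncating the spectrum or fixing the pulse shape.

For the 222-MHz qubit considered here, the first protocol performs $X_{\pi/2}$ in 1.59~ns and $X_\pi$ in 3.34~ns with fidelities above $99.99\%$. These gates are eight times shorter than the best previous SFQ gates for this qubit and use one control line instead of two. The second protocol keeps the previous durations and reduces the $X_\pi$ error by a factor of five. Natural extensions are longer codes for less anharmonic qubits, the inclusion of noise, and coded packets for flux-activated two-qubit gates.

\end{document}
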